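\documentclass{llncs}
\usepackage{amsmath,amssymb}

\def\op#1{\ensuremath{\mathtt{#1}}}
\def\Aut{\mathcal{A}}
\def\OA{O_{\!\Aut}}
\def\Sol{\mathrm{Sol}}
\def\Ap{\mathrm{Ap}}
\def\first{\mathrm{first}}
\def\last{\mathrm{last}}
\def\fork{\mathrm{fork}}
\def\etal{{\em et al.}}

\begin{document}

\title{Enumerating MSO Queries on Dynamic Trees with Optimal Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
The answers to a query in monadic second-order logic (MSO) on a labeled tree of $n$ nodes can be listed with constant delay after linear preprocessing.
When the tree changes, the best known update time that preserves this delay is $O(\lg n)$, while the lower bound is $\Omega(\frac{\lg n}{\lg\lg n})$.
We close this gap.
On the word RAM, we design a deterministic structure of linear size that supports relabeling, inserting and deleting nodes in $O(\frac{\lg n}{\lg\lg n})$ worst-case time.
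It produces each answer in time linear in the size of that answer, which is constant when the free variables are first-order.
If the query is given as a nondeterministic automaton, all bounds are polynomial in the size of the automaton.
We apply the structure to incremental validation, to information extraction from edited text, and to subgraphs of a graph of bounded treewidth.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Monadic second-order logic is the standard yardstick for queries on labeled trees.
It captures schema validation, the navigational core of XPath and regular document spanners.
A query may have far more answers than the tree has nodes, so one asks for a data structure that lists the answers one by one with small {\em delay}.
For a static tree, linear preprocessing suffices for a delay that is linear in the size of each answer~\cite{b2006,ks2013}.

To be precise, let $F$ be a nonempty ordered forest of $n$ nodes with labels from a finite alphabet $\Sigma$.
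An {\em assignment} is a set $A$ of pairs $(i,v)$, where $1\le i\le k$ and $v$ is a node.
It is an {\em answer} to an MSO formula $\Phi(X_1,\ldots,X_k)$ if $\Phi$ holds in $F$ for $X_i=\{v:(i,v)\in A\}$.
A first-order variable is a set variable that must be a singleton, so $|A|=k$ if all free variables are first-order.
The query operation is:
\begin{itemize}
\item $\op{enumerate}(F)$, which lists every answer exactly once.
\end{itemize}
Documents are edited as well as queried, and repeating the preprocessing after each edit is too slow.
We therefore also need:
\begin{itemize}
\item $\op{relabel}(v,a)$, which gives node $v$ the label $a$;
\item $\op{insert}(v,a)$, which creates a node labeled $a$ in one of five places: as a leaf just before $v$, as a leaf just after $v$, as a leaf that is the first child of $v$, between $v$ and its parent, or between $v$ and all its children;
\item $\op{delete}(v)$, which removes $v$ and puts its children, if any, in its place.
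\end{itemize}
As in previous work, an update ends any enumeration in progress.

In this paper we determine the update time of this problem up to a constant factor, and we derive faster solutions to several problems that reduce to it.

\subsection{Related Work}

The following bounds are for a fixed query with first-order free variables.
Balmin~\etal~\cite{bpv2004} maintained the value of a Boolean query in $O(\lg^2 n)$ time per update.\footnote{We write $\lg$ for the binary logarithm.}
Losemann and Martens~\cite{lm2014} extended this to enumeration, with delay and update time $O(\lg^2 n)$.
Niewerth~\cite{n2018} reduced both to $O(\lg n)$ by balancing forest algebra terms; see Kleest-Mei{\ss}ner~\etal~\cite{kmn2022} for the full treatment.
Constant delay with $O(\lg n)$ update time was obtained for strings by Niewerth and Segoufin~\cite{ns2018}, and for trees under relabelings by Amarilli~\etal~\cite{abm2018}.

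The closest result to ours is that of Amarilli, Bourhis, Mengel and Niewerth~\cite{abmn2019}.
They achieved constant delay and $O(\lg n)$ update time under relabelings and under insertions and deletions of leaves, with polynomial dependence on a nondeterministic automaton for the query.
By a reduction from the marked ancestor problem~\cite{ahr1998}, they also proved a lower bound: for some fixed query, delay $o(\frac{\lg n}{\lg\lg n})$ forces update time $\Omega(\frac{\lg n}{\lg\lg n})$, even if the only updates are relabelings.
This left a gap of a factor of $\lg\lg n$.

The lower bound is known to be attainable for Boolean queries when only labels change.
This was shown for strings by Frandsen~\etal~\cite{fms1997}.
It was shown for trees by Amarilli, Barloy, Jachiet and Paperman~\cite{abjp2025}, who contract small clusters of the tree repeatedly and tabulate their effect.
These structures do not enumerate, and they need the shape of the input to stay fixed.

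\subsection{Our Results}

We work in the word RAM with word size $\Omega(\lg n)$.
Our main result, Theorem~\ref{thm:main}, supports all three updates in $O(\frac{\lg n}{\lg\lg n})$ worst-case time, with linear preprocessing and with delay $O(|A|+1)$ for an answer $A$.
This matches the lower bound of~\cite{abmn2019}.
The dependence on a nondeterministic automaton remains polynomial, although we have not tried to keep the degree small.
To our knowledge, no $o(\lg n)$ bound was known on trees for enumeration under relabelings, or for Boolean queries under insertions.
Table~\ref{tab:compare} in Appendix~\ref{app:compare} sets the bounds side by side.

We start from the design that He and Munro~\cite{hm2010} used for $\op{rank}$ and $\op{select}$ on dynamic strings.
Their B-tree has degree about $\sqrt{\lg n}$, and table lookup lets an update pass through a node in constant time.
They obtain worst-case bounds by splitting only a constant number of nodes per update and leaving deletions to global rebuilding.

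Two obstacles arise in our setting.
First, a tree cannot be cut into intervals, and pieces with a bounded interface cannot all have the same size.
We show that it is enough to keep every small piece {\em branching} (Section~\ref{sec:btree}).
Second, one relabeling can change which children of a B-tree node contribute answers, and we have no time to visit these children.
We show that a constant number of shortcuts per node suffices, and that they can be recomputed from a packed description of the node (Section~\ref{sec:enum}).

Several ingredients come from elsewhere.
Our clusters are in the style of Frederickson~\cite{f1997}, and we balance by weight as in~\cite{av2003}.
Splitting the fullest bucket first is due to Levcopoulos and Overmars~\cite{lo1988} and to Dietz and Sleator~\cite{ds1987}.
From~\cite{abmn2019} we take the ideas of jumping to the place where an answer branches, and of avoiding duplicates by passing sets of states.

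\section{Preliminaries}
\label{sec:prelim}

\paragraph{Query Automata.}
We use stepwise automata~\cite{cnt2004}.
An automaton $\Aut$ has a state set $Q$ and relations $\iota\subseteq\Sigma\times 2^{\{1,\ldots,k\}}\times Q$, $\delta\subseteq Q^3$ and $\mathit{Acc}\subseteq Q^2$.
Fix an assignment $A$, and let $A(v)=\{i:(i,v)\in A\}$.
We say that $A$ {\em uses} $v$ if $A(v)\ne\emptyset$.
\begin{itemize}
\item A tree whose root $v$ has label $a$ {\em evaluates to} $p$ if, for some $(a,A(v),p_0)\in\iota$, the forest below $v$ leads from $p_0$ to $p$.
\item A forest of $d\ge0$ trees {\em leads from $q_0$ to $q_d$} if there are states $p_i,q_i$ such that the $i$th tree evaluates to $p_i$ and $(q_{i-1},p_i,q_i)\in\delta$, for $1\le i\le d$.
\end{itemize}
The assignment is an answer if $F$ leads from $q$ to $q'$ for some $(q,q')\in\mathit{Acc}$.
Every MSO formula has an automaton with the same answers~\cite{tw1968,cnt2004}.
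We write $\OA(x)$ for $x\cdot|\Aut|^{O(1)}$, where $|\Aut|$ is the length of the description of $\Aut$.

\paragraph{Binary Encoding.}
We delete a node by marking it as a {\em ghost}; the other nodes of the forest are {\em live}.
We also place one ghost above all the roots.
Let $T$ be the binary tree in which the left child of a node is its first child and the right child is its next sibling.
Missing children are replaced by {\em nil} leaves.
A forest of $m$ nodes thus starts as a tree $T$ of $2m+3$ nodes, each of which has zero or two children.

A {\em run} for an assignment $A$ on the live nodes gives each node of $T$ a {\em value} in $Q^2$, according to three rules.
\begin{itemize}
\item A nil leaf has a value of the form $(q,q)$.
\item A ghost may have value $(q,q')$ if its left and right children have values $(q,q_1)$ and $(q_1,q')$ for some $q_1$.
\item A live node $v$ labeled $a$ may have value $(q,q')$ if its left and right children have values $(p_0,p)$ and $(q_1,q')$, where $(a,A(v),p_0)\in\iota$ and $(q,p,q_1)\in\delta$.
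\end{itemize}
By induction, a node can have value $(q,q')$ exactly when the forest encoded by its subtree, with the ghosts deleted, leads from $q$ to $q'$.
So $A$ is an answer exactly when some run gives the root a value in $\mathit{Acc}$.

A {\em graft} at a non-root node $z$ of $T$ puts a new node $y$ in the place of $z$.
The children of $y$ are $z$ and a new nil leaf, in a specified order.

\begin{lemma}
\label{lem:encode}
Each update of $F$ amounts to at most one graft and $O(1)$ relabelings in $T$.
\end{lemma}
\begin{proof}
A deletion relabels a node as a ghost.
To insert a leaf before $v$, after $v$ or as the first child of $v$, we graft at $v$, at its right child or at its left child, respectively, with $z$ as the right child of $y$.
To insert between $v$ and its children, we graft at the left child of $v$ with $z$ as the left child of $y$.
To insert above $v$, we do the same and then exchange the labels and names of $v$ and $y$.
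In the parenthesis sequence of the forest, each insertion adds parentheses adjacent to those of $v$.
It therefore commutes with erasing the parentheses of the ghosts. \qed
\end{proof}

\paragraph{Searchable Partial Sums.}
To name nodes by their preorder numbers, we need a result of Raman~\etal~\cite{rrr2001}, in the form given in~\cite[Lemma~1]{hm2010}.

\begin{lemma}
\label{lem:sums}
Consider $O(\sqrt{\lg N})$ nonnegative integers of $O(\lg N)$ bits each.
A structure of $O(\sqrt{\lg N})$ words, built in $O(\sqrt{\lg N})$ time, can do the following in $O(1)$ time: return a prefix sum, find the first prefix whose sum reaches a given value, and add $\pm1$ to an entry.
All such structures share one table that takes $O(N)$ time and space to build.
\end{lemma}

\section{B-Trees over Binary Trees}
\label{sec:btree}

In this section and the next, we start with a forest of $m$ nodes and perform at most $m+5$ updates.
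Let $N=4m+N_0$ for a sufficiently large constant $N_0$, so that $T$ never has more than $N$ nodes.
Let $B=\lceil\sqrt{\lg N}\rceil\ge8$ and $h=\lceil\log_B N\rceil=O(\frac{\lg N}{\lg\lg N})$.

\paragraph{Data Structures.}
A {\em hole} of a connected set of nodes of $T$ is an edge from a node in the set to a child outside it.
Holes are ordered from left to right.
A {\em cluster} is a connected set with at most two holes, and its {\em weight} is its number of nodes.

For each {\em level} $j=0,\ldots,h$ we keep a partition of $T$ into clusters.
Level $0$ consists of the single nodes, and level $h$ of the {\em top cluster} $T$.
A cluster $C$ of level $j\ge1$ is a union of clusters of level $j-1$, called its {\em parts}.
This makes the clusters into a tree of height $h$, the {\em hierarchy}.

The {\em shape} of $C$ is the ordered tree obtained by contracting each part to one node and attaching the holes of $C$ as additional leaves.
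A part with $r$ holes has $r$ children in the shape.
The record of a cluster stores its weight, its shape in preorder with pointers to the parts, a pointer to the cluster above it, and its position there.

We maintain two invariants at every level $j$.
\begin{description}
\item[(I1)] Every cluster has weight at most $\frac54B^j$.
\item[(I2)] Every cluster with fewer than two holes has weight at least $\frac14B^j$, unless it contains the root of $T$.
\end{description}
Both hold automatically at levels $0$ and $h$.
A cluster with two holes may be arbitrarily light, but such clusters cannot be numerous.

\begin{lemma}
\label{lem:size}
Every cluster has at most $10B+3$ parts, and level $j$ has $O(N/B^j+1)$ clusters.
The records occupy $O(N)$ words.
\end{lemma}
\begin{proof}
Suppose a cluster of level $j$ has $r\le2$ holes, and $a_i$ of its parts have $i$ holes.
The invariants give $a_0+a_1\le\frac54B^j/(\frac14B^{j-1})+1=5B+1$.
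Counting the leaves of the shape gives $a_0+r=a_2+1$, so $a_2\le a_0+1$.
This proves the first claim.
The same count, applied to all clusters of one level, proves the second.
Reserving $O(B)$ words for each cluster above level $0$ takes $O(N+hB)=O(N)$ words. \qed
\end{proof}

The {\em excess} of a cluster of level $j$ is its weight minus $B^j$, or $0$ if this is negative.

\begin{lemma}
\label{lem:build}
A hierarchy that satisfies (I1) and (I2) and has no positive excess can be built in $O(N)$ time.
\end{lemma}
\begin{proof}
To build level $j<h$, we visit the clusters of level $j-1$ in postorder of the tree that they form.
At a cluster $D$, we create a group from $D$ and the open groups of its at most two children.
We close the group, making it a cluster of level $j$, if it has weight at least $\frac14B^j$, has two holes, or contains the root of $T$.
Otherwise it stays open.

An open group has at most one hole.
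So each child of $D$ contributes at most one hole to the new group, whether its own group is open or closed.
The new group weighs less than $\frac12B^j+B^{j-1}\le B^j$, and the closing rule ensures (I2).
By Lemma~\ref{lem:size}, the time is $O(N/B^{j-1}+B)$ for level $j$, and $O(N)$ in total. \qed
\end{proof}

\paragraph{Supporting Updates.}
We first show how to split one cluster.

\begin{lemma}
\label{lem:split}
Suppose the invariants hold, and a cluster $C$ of level $j$, $1\le j<h$, has positive excess.
In $O(B)$ time we can replace $C$ by two or three clusters of excess $0$ and preserve the invariants.
The only other shape that changes is that of the cluster directly above $C$.
\end{lemma}
\begin{proof}
Let $W=B^j$.
In the shape of $C$, find a lowest part whose subtree has total weight at least $W/4$.
This subtree weighs less than $W/2+\frac54W/B\le\frac34W$.
We make it a cluster; all its holes are holes of $C$.
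Since the weight of $C$ lies in $(W,\frac54W]$, the remainder has weight in $(W/4,W]$.

The remainder has at most three holes.
If it has at most two, it becomes a cluster.
Otherwise, its three holes have exactly two distinct pairwise lowest common ancestors in the shape, and one of these lies below the other.
We cut the edge above the lower one.
Both resulting sets have exactly two holes, so (I2) requires nothing of their weights.

The cluster above $C$ keeps its nodes and its holes.
In its shape we replace $C$ by the new clusters.
By Lemma~\ref{lem:size}, writing these records and redirecting the pointers of their parts takes $O(B)$ time. \qed
\end{proof}

Splitting on every level in the same update would cost $\Theta(Bh)$ time.
He and Munro avoid such cascades by the method of Fleischer~\cite{f1996}.
We let the levels take turns instead.
A {\em step at a cluster $C$} is a change that creates $O(1)$ new parts of $C$ and alters the shape or label of $C$, but alters no other shape or label.

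\begin{lemma}
\label{lem:update}
Each update can be carried out as $O(1)$ steps, in $O(B+h)$ worst-case time, so that (I1) and (I2) always hold.
\end{lemma}
\begin{proof}
A relabeling is a step at level $0$.
For a graft at $z$, let $x$ be the parent of $z$.
The two new nodes become clusters of level $0$, and they join every cluster above level $0$ that contains $x$.
If the edge from $x$ to $z$ was a hole of such a cluster, the edge from $y$ to $z$ replaces it.
Thus the number and order of the holes of each cluster are unchanged, and (I2) is preserved.
This is a step at the level-$1$ cluster of $x$, and it adds $2$ to one weight on each level above $0$.

We split clusters by two rules, each split being one more step.
\begin{enumerate}
\item After a graft, for $j=1,2,3,4$, split the level-$j$ cluster of $x$ if its excess is positive.
\item After the $u$th update, let $j=u\bmod h$. If $j\ge5$, split a level-$j$ cluster of maximum excess, provided this excess is positive.
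\end{enumerate}
For the second rule, each level keeps a sorted linked list of the positive excess values that occur, each with a list of its clusters.
An excess grows by at most $2$ at a time, so these lists cost $O(1)$ time per level.

It remains to prove (I1).
On levels $1$ to $4$, an excess is at most $2\le B/4$.
Fix a level $j\ge5$, and divide time into {\em rounds}, each ending with a turn of level $j$.
During a round, the excesses $e(C)$ of this level grow by at most $g=2h$ in total.
Define
\[
\Psi=\sum_{C\text{ of level }j}\bigl(2^{e(C)/g}-1\bigr),
\]
which is initially $0$.
Let $\mu$ be the maximum of $2^{e(C)/g}$ at the start of a round.
Since $2^t-1\le t$ for $0\le t\le1$, the growth in this round raises $\Psi$ by at most $\mu$.
The turn at its end lowers $\Psi$ by at least $\mu-1$, because the new clusters have excess $0$.
So $\Psi$ gains at most $1$ per round, and $\Psi\le N$ at the end of every round.
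Hence, at all times,
\[
e(C)\le g\,(\lg(N+1)+1)=O(\lg^2N).
\]
As $B^5\ge\lg^{5/2}N$ and $N\ge N_0$, this is at most $\frac14B^j$.
By induction on time, (I1) holds, and Lemma~\ref{lem:split} applies whenever we invoke it. \qed
\end{proof}

\section{Enumeration over B-Trees}
\label{sec:enum}

We now add information to the records so that answers can be listed.
Each cluster that merely lies above a step must be brought up to date in $\OA(1)$ time, although it may have $\Theta(B)$ parts.

\paragraph{Behaviors.}
A {\em behavior} of a cluster $C$ is a tuple of values: one for its topmost node, and one for the node below each hole.
A cluster has at most $s=|Q|^6$ behaviors, and we store a set of behaviors as $s$ bits.
For an assignment $A$ on the live nodes of $C$, let $\beta(C,A)$ be the set of behaviors that extend to values obeying the rules of Section~\ref{sec:prelim} at every node of $C$.
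The {\em summary} of $C$ consists of its number of holes and the sets
\[
\beta_0(C)=\beta(C,\emptyset),\qquad \beta_+(C)=\bigcup_{A\ne\emptyset}\beta(C,A).
\]

Let $c_1,\ldots,c_d$ be the parts of $C$ in preorder of its shape, and let $Y_i$ be a set of behaviors of $c_i$.
Define $C[Y_1,\ldots,Y_d]$ as the set of behaviors of $C$ obtained by choosing one behavior from each $Y_i$ so that the choices agree on shared edges.
This set can be computed in $\OA(B)$ time by a bottom-up pass over the shape.
If $A_i$ is the restriction of $A$ to $c_i$, then
\begin{equation}
\label{eq:compose}
\beta(C,A)=C[\beta(c_1,A_1),\ldots,\beta(c_d,A_d)].
\end{equation}
Moreover, $C[\cdot]$ distributes over unions in each argument.

For a part $c$, let $R(C,c)$ be the set of pairs $(t,t')$ such that $t\in C[\cdot]$ when $c$ is given the set $\{t'\}$ and every other part $c'$ is given $\beta_0(c')$.
For any cluster $D$ below $C$, let $R(C,D)$ be the composition of these relations along the path from $C$ to $D$, and let $R(C,C)$ be the identity.
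By~(\ref{eq:compose}), if $A$ uses only nodes of $D$, then
\begin{equation}
\label{eq:lift}
\beta(C,A)=\{t:(t,t')\in R(C,D)\text{ for some }t'\in\beta(D,A)\}.
\end{equation}

For a set $\Gamma$ of behaviors of $C$, define
\[
\Sol(C,\Gamma)=\{A\ne\emptyset:\beta(C,A)\cap\Gamma\ne\emptyset\}.
\]
This set is nonempty exactly when $\Gamma$ meets $\beta_+(C)$.
The nonempty answers to the query are $\Sol(T,\mathit{Acc})$.
Let $\Gamma_D=\{t':(t,t')\in R(C,D)\text{ for some }t\in\Gamma\}$.
By~(\ref{eq:lift}), the members of $\Sol(C,\Gamma)$ that use only nodes of $D$ are exactly $\Sol(D,\Gamma_D)$.

The {\em apex} of a nonempty assignment is the lowest cluster that contains all the nodes it uses.
An apex is either a single node or a cluster in which at least two parts are used.
Let $\Ap(C,\Gamma)$ be the set of apexes of the members of $\Sol(C,\Gamma)$.
The {\em options} of $(C,\Gamma)$ are, in this order, $C$ itself if $C\in\Ap(C,\Gamma)$, and the parts $c$ with $\Sol(c,\Gamma_c)\ne\emptyset$.
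Then $\Ap(C,\Gamma)$ is the disjoint union of $\{C\}$, if $C$ is an option, and the sets $\Ap(c,\Gamma_c)$ for the other options.

Order the clusters by preorder in the hierarchy.
If $\Ap(C,\Gamma)\ne\emptyset$, let $\first(C,\Gamma)$ and $\last(C,\Gamma)$ be its first and last members.
Let $\fork(C,\Gamma)$ be their lowest common ancestor, which is also that of the whole set.

\paragraph{Data Structures.}
Besides its summary, each cluster $C$ stores two items.
\begin{itemize}
\item Above level $0$, a {\em signature}: the shape of $C$ in preorder, with each part replaced by its summary and each hole by a special symbol. It has $O(Bs)$ bits. It determines the shape, since summaries include the number of holes.
\item A {\em skeleton}: the smallest set of clusters that is closed under lowest common ancestors and contains $C$, $\first(C,\{t\})$ and $\last(C,\{t\})$ for all $t\in\beta_+(C)$. We store it as an ordered tree with $O(s)$ nodes, marking the first and last cluster for each $t$. With each node $D$ we store a pointer to $D$ and the relation $R(C,D)$.
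\end{itemize}
We have $\Ap(C,\Gamma)=\bigcup_{t\in\Gamma}\Ap(C,\{t\})$.
So for any $\Gamma$, the clusters $\first(C,\Gamma)$, $\last(C,\Gamma)$ and $\fork(C,\Gamma)$ belong to the skeleton.
They can be found there, with their relations, in $\OA(1)$ time.

A {\em local question} is a function of a signature and $O(Bs)$ further bits that can be computed in $(Bs)^{O(1)}$ time.
We use a fixed number of them.

\begin{lemma}
\label{lem:local}
After $O(N)$ preprocessing, a local question can be answered in $\OA(1)$ time.
Its arguments occupy $\OA(1)$ words.
\end{lemma}
\begin{proof}
If $s\le\lg^{1/4}N$, the arguments have $O(\lg^{3/4}N)$ bits.
We then tabulate all results in $2^{O(\lg^{3/4}N)}=O(N)$ time.
Otherwise $B=O(s^2)$, and direct computation takes $\OA(1)$ time. \qed
\end{proof}

The following are local questions: the summary of $C$, a relation $R(C,c)$, and the first, last or next option of $(C,\Gamma)$.
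Indeed, by~(\ref{eq:compose}) and distributivity, each reduces to $(Bs)^{O(1)}$ evaluations of $C[\cdot]$.
To require that a part $c$ be unused, we give it $\beta_0(c)$; to require that it be used, we give it $\beta_+(c)$; and to leave it free, we give it their union.
For example, $C$ is an option exactly when, for some two parts that are required to be used, with all others free, the result meets $\Gamma$.

\begin{lemma}
\label{lem:refresh}
These structures take $\OA(N)$ time and space to build, and can be maintained in $\OA(B+h)$ worst-case time per update.
\end{lemma}
\begin{proof}
At level $0$, the summary is read from $\Aut$, and the skeleton has one node.
For a higher cluster $C$, suppose that its signature and the skeletons of its parts are correct.
We show how to {\em refresh} $C$, that is, to compute its summary and skeleton, in $\OA(1)$ time.

The summary is a local question.
For each $t\in\beta_+(C)$, let $\Gamma=\{t\}$ and find the first and last options of $(C,\Gamma)$.
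If the first option is $C$, then $\first(C,\Gamma)=C$.
If it is a part $c$, then $\first(C,\Gamma)=\first(c,\Gamma_c)$, which lies in the skeleton of $c$.
The same holds for $\last$.
At most $2s$ parts are involved.
We copy their skeletons, in order, below a new root $C$, and replace each relation $R(c,D)$ by its composition with $R(C,c)$.
This tree is closed under lowest common ancestors and contains all clusters that need a mark.
Marking these and pruning the tree gives the skeleton of $C$.

Writing a signature from scratch takes $\OA(B)$ time, so a bottom-up pass builds everything in $\OA(N)$ time by Lemma~\ref{lem:size}.
After a step at $C$, we rebuild the new parts and $C$ in this way.
Each cluster above $C$ keeps its shape.
Going upward, we overwrite one summary in its signature and refresh it.
The information at any other cluster depends only on the clusters below it, which have not changed.
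A step thus costs $\OA(B+h)$ time, and Lemma~\ref{lem:update} completes the proof. \qed
\end{proof}

\paragraph{Supporting $\op{enumerate}$.}
We first list apexes, and then the assignments with a given apex.

\begin{lemma}
\label{lem:apex}
If $\Sol(C,\Gamma)\ne\emptyset$, the members $D$ of $\Ap(C,\Gamma)$ can be listed without repetition, each with $R(C,D)$, in $\OA(1)$ worst-case time each.
We always know whether another member remains.
\end{lemma}
\begin{proof}
With every cluster $D$ that we handle, we carry $R(C,D)$, and hence $\Gamma_D$.
We use a stack of pairs, each consisting of a cluster and one of its options other than the first.
Such an option is always a part.

To {\em open} $D$, we do nothing if $\first(D,\Gamma_D)=\last(D,\Gamma_D)$.
Otherwise let $E=\fork(D,\Gamma_D)$.
Then $\Ap(E,\Gamma_E)=\Ap(D,\Gamma_D)$, and this set has at least two members and lies below no single part of $E$.
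So $E$ has at least two options, and we push $E$ with its second option.

We begin by reporting $\first(C,\Gamma)$ and opening $C$.
To produce the next member, we pop a pair $(E,c)$ and do the following:
\begin{enumerate}
\item Report $\first(c,\Gamma_c)$ and open $c$.
\item If $E$ has an option after $c$, push $E$ with the next such option.
\item If $c$ is the second option of $E$ and the first option is a part, open that part.
\end{enumerate}
This takes $\OA(1)$ time and reports one cluster.

We claim that opening $D$ causes every member of $\Ap(D,\Gamma_D)$ except the first to be reported exactly once, and nothing else.
We use induction on the level, the case of a single member being trivial.
The options of $E$ partition $\Ap(D,\Gamma_D)$, and the first member belongs to the first option.
Each later option is popped once; its first member is reported, and its other members come from opening it.
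The first option is either $E$, which has no other member, or a part that is opened once.
This proves the claim.
Another member remains exactly when the stack is nonempty. \qed
\end{proof}

\begin{lemma}
\label{lem:enum}
The answers can be listed without repetition, each answer $A$ in $\OA(|A|+1)$ worst-case time.
\end{lemma}
\begin{proof}
The empty assignment is an answer if and only if $\beta_0(T)$ meets $\mathit{Acc}$.
For the other answers we define a procedure $\op{gen}(C,\Gamma)$ that makes choices.
It is called only when $\Sol(C,\Gamma)\ne\emptyset$.
It produces an assignment $A$ and returns $\beta(C,A)$.
\begin{enumerate}
\item Choose $D\in\Ap(C,\Gamma)$.
\item If $D=\{v\}$, choose a nonempty $Z\subseteq\{1,\ldots,k\}$ such that $Y=\beta(D,Z\times\{v\})$ meets $\Gamma_D$. Produce $Z\times\{v\}$ and go to line~5.
\item Otherwise let $c_1,\ldots,c_d$ be the parts of $D$. Set $\ell=0$ and $Y_j=\beta_0(c_j)$ for all $j$.
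\item For $i>\ell$, let $\Gamma^i$ be the set of all $t\in\beta_+(c_i)$ such that
\[
D[Y_1,\ldots,Y_{i-1},\{t\},Y'_{i+1},\ldots,Y'_d]\cap\Gamma_D\ne\emptyset
\]
for some $Y'_j\in\{\beta_0(c_j),\beta_+(c_j)\}$. If $\ell=0$, we require that $\beta_+$ be selected for at least one $j>i$. Choose one of the following:
\begin{itemize}
\item an index $i>\ell$ with $\Gamma^i\ne\emptyset$; then set $Y_i=\op{gen}(c_i,\Gamma^i)$ and $\ell=i$, and repeat line~4;
\item to stop, which is allowed if this invocation has made at least two calls and $Y=D[Y_1,\ldots,Y_d]$ meets $\Gamma_D$.
\end{itemize}
\item Return the set obtained from $Y$ through $R(C,D)$, as in~(\ref{eq:lift}).
\end{enumerate}

We prove by induction on the level that no execution gets stuck, and that the executions correspond bijectively to $\Sol(C,\Gamma)$.
Line~1 partitions this set by apex, and line~2 is immediate.
At line~4, we have fixed the assignment on $c_1,\ldots,c_\ell$.
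Call a member of $\Sol(D,\Gamma_D)$ with apex $D$ a {\em completion} if it agrees with what has been fixed.
Initially a completion exists, because $D\in\Ap(C,\Gamma)$.

A completion that uses no further part exists exactly when stopping is allowed.
Now take $i>\ell$ and a nonempty assignment $A_i$ on $c_i$.
Assignments on different parts can be chosen independently.
So by~(\ref{eq:compose}) and distributivity, some completion has $c_i$ as its next used part and equals $A_i$ there exactly when $\beta(c_i,A_i)$ meets $\Gamma^i$.
The extra condition for $\ell=0$ ensures that two parts are used.
These $A_i$ form $\Sol(c_i,\Gamma^i)$, and by induction the recursive call produces each of them once.
The alternatives therefore partition the completions into nonempty classes, which proves the claim.
The returned set is correct by~(\ref{eq:compose}) and~(\ref{eq:lift}).

In the execution that produces $A$, the calls that end at line~2 concern distinct used nodes, and every other call makes at least two calls.
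So there are $O(|A|)$ calls and choices.
For each choice, we can find its first or next alternative, and learn whether more remain, in $\OA(1)$ time.
At line~1 this is Lemma~\ref{lem:apex}.
At line~2 we scan $\iota$ for the distinct sets $Z$.
At line~4 we keep $Y_1,\ldots,Y_d$ packed in $O(Bs)$ bits.
Their initial values, the next admissible $i$, the set $\Gamma^i$ and the set $Y$ are then local questions.

We run through all executions of $\op{gen}(T,\mathit{Acc})$ by backtracking.
The call stack and the pairs produced so far are linked lists whose cells are never modified, so a state can be saved in $\OA(1)$ time.
We save it, on a separate stack, only at choices that have a further alternative.
A saved choice at line~1 keeps its own stack from Lemma~\ref{lem:apex}.
After writing out an answer, we resume the most recently saved choice, discarding the list cells created since, or halt if there is none.
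The work until the next answer $A$ is complete is a suffix of the execution for $A$.
It takes $\OA(|A|)$ time, as does writing out $A$. \qed
\end{proof}

\section{Forests of Changing Size}
\label{sec:main}

So far a node has been named by a {\em handle}, a pointer that stays valid while the node exists.
For text it is more natural to use positions.
The next lemma, proved in Appendix~\ref{app:preorder}, allows this.

\begin{lemma}
\label{lem:preorder}
Within the bounds of Lemmas~\ref{lem:refresh} and~\ref{lem:enum}, updates may specify a node by its current preorder number in $F$, and answers may report these numbers.
\end{lemma}

Global rebuilding~\cite{ol1981} removes the limit on the number of updates and gives our main result.

\begin{theorem}
\label{thm:main}
Let $\Aut$ be a nondeterministic query automaton.
On the word RAM with word size $\Omega(\lg n)$, an ordered labeled forest of $n$ nodes can be preprocessed deterministically in $\OA(n)$ time into a structure of $\OA(n)$ words.
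The structure supports $\op{relabel}$, $\op{insert}$ and $\op{delete}$ in $\OA(\frac{\lg n}{\lg\lg n})$ worst-case time, where $n$ is the current size.
It supports $\op{enumerate}$ with worst-case delay $\OA(|A|+1)$ for each answer $A$.
Nodes may be named by handles or by preorder numbers.
\end{theorem}
\begin{proof}
Besides the structure in use, we keep a plain copy of $F$ as a doubly linked list of parentheses.
Given a handle, an update of this list takes $O(1)$ time.
Each handle points to its two parentheses and to its nodes in at most two structures.

We work in phases.
Suppose that $F$ has $m$ nodes when a phase begins, and let $r=\lceil m/8\rceil$.
During the phase, each update is applied to the structure in use and appended to a queue, with its node given by a handle.
During the first $r$ updates, the plain copy is frozen, and we build a new structure from it.
By Lemmas~\ref{lem:build}, \ref{lem:local} and~\ref{lem:refresh}, this needs $\OA(1)$ work per update, tables included.
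During each of the next $r$ updates, we apply two queued updates to the plain copy and to the new structure.
A deleted handle is released once its deletion has left the queue.
The queue is then empty, the new structure replaces the old one, and the next phase begins.
Each structure lives in one block of memory, which is released as a whole.

The next phase starts with $m'\le m+2r$ nodes.
So the structure built for $m$ nodes receives at most $2r+2\lceil m'/8\rceil\le\frac{9}{16}m+5$ updates.
This is within the limit of Section~\ref{sec:btree}, and it implies $N=\Theta(n)$ throughout the life of the structure.
Since $B+h=O(\frac{\lg N}{\lg\lg N})$, the bounds follow from Lemmas~\ref{lem:refresh}, \ref{lem:enum} and~\ref{lem:preorder}. \qed
\end{proof}

Together with the lower bound of~\cite{abmn2019}, this settles the update time.

\begin{corollary}
\label{cor:mso}
Every fixed MSO query with first-order free variables can be enumerated on dynamic trees with linear preprocessing, constant delay and $O(\frac{\lg n}{\lg\lg n})$ worst-case update time.
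For word size $\Theta(\lg n)$, there is a query for which this update time is optimal among all structures with delay $o(\frac{\lg n}{\lg\lg n})$.
\end{corollary}

\section{Applications}

\paragraph{Incremental Validation.}
For $k=0$, the only possible answer is the empty assignment.
Theorem~\ref{thm:main} then extends the bound of~\cite{abjp2025} from relabelings to changes of shape.

\begin{theorem}
Acceptance of an ordered forest by a nondeterministic automaton $\Aut$ can be maintained under $\op{relabel}$, $\op{insert}$ and $\op{delete}$ in $\OA(\frac{\lg n}{\lg\lg n})$ worst-case time per update.
\end{theorem}

\paragraph{Extraction from Edited Text.}
A string is a forest of one-node trees, whose preorder numbers are text positions.
We thus improve the update time of~\cite{ns2018}.
The result covers every fixed regular document spanner, since these are definable in MSO.

\begin{theorem}
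Fix an MSO query with first-order free variables on strings.
A text of length $n$ can be maintained under insertion, deletion and replacement of the character at a given position in $O(\frac{\lg n}{\lg\lg n})$ worst-case time, so that the answers can be listed as tuples of current positions with constant delay.
\end{theorem}

\paragraph{Subgraphs of Bounded Treewidth.}
A graph $G$ of bounded treewidth can be converted in linear time into a labeled tree in which each vertex and each edge has its own node, and incidence is definable in MSO~\cite{b1996,als1991}.
We add one bit to each label to say whether the element is switched on, and restrict the formula accordingly.
Switching is then a relabeling.

\begin{theorem}
Fix $t$ and an MSO query over vertex and edge sets.
Let $G$ have $n$ vertices and treewidth at most $t$.
After $O(n)$ preprocessing, vertices and edges of $G$ can be switched on and off in $O(\frac{\lg n}{\lg\lg n})$ worst-case time, and each answer $A$ on the active subgraph can be listed with delay $O(|A|+1)$.
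\end{theorem}

\section{Concluding Remarks}

We have shown that constant-delay enumeration of MSO queries on dynamic trees has update time $\Theta(\frac{\lg n}{\lg\lg n})$.
Two natural extensions are impossible within this bound.
Cutting and linking arbitrary subtrees requires $\Omega(\lg n)$ time, because connectivity is definable in MSO~\cite{pd2006}.
Maintaining the {\em number} of answers also requires $\Omega(\lg n)$ time, already for strings under relabelings (Appendix~\ref{app:count}).
This is why our signatures record only which behaviors are possible, and not how often.

Our structure uses a linear number of words.
It would be interesting to obtain the same times in succinct space, as He and Munro did for $\op{rank}$ and $\op{select}$.

\newpage
\appendix
\begin{center}
\bf\Large Appendices
\end{center}

\section{Comparison with Previous Results}
\label{app:compare}

\begin{table}[h]
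\begin{center}
\begin{tabular}{|l|l|c|l|l|}\hline
 & input & shape changes & delay & update time\\ \hline
Balmin~\etal~\cite{bpv2004} & trees & yes & Boolean only & $O(\lg^2n)$\\
Frandsen~\etal~\cite{fms1997} & strings & no & Boolean only & $O(\lg n/\lg\lg n)$\\
Amarilli~\etal~\cite{abjp2025} & trees & no & Boolean only & $O(\lg n/\lg\lg n)$\\ \hline
Losemann \& Martens~\cite{lm2014} & trees & yes & $O(\lg^2n)$ & $O(\lg^2n)$\\
Niewerth~\etal~\cite{n2018,kmn2022} & trees & yes & $O(\lg n)$ & $O(\lg n)$\\
Niewerth \& Segoufin~\cite{ns2018} & strings & yes & $O(1)$ & $O(\lg n)$\\
Amarilli~\etal~\cite{abm2018} & trees & no & $O(1)$ & $O(\lg n)$\\
Amarilli~\etal~\cite{abmn2019} & trees & yes & $O(1)$ & $O(\lg n)$\\
This paper & trees & yes & $O(1)$ & $O(\lg n/\lg\lg n)$\\ \hline
Lower bound~\cite{abmn2019} & trees & no & $o(\lg n/\lg\lg n)$ & $\Omega(\lg n/\lg\lg n)$\\ \hline
\end{tabular}
\end{center}
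\caption{Bounds for a fixed MSO query with first-order free variables.}
\label{tab:compare}
\end{table}

\section{Proof of Lemma~\ref{lem:preorder}}
\label{app:preorder}

The preorder of $T$, restricted to the live nodes, is the preorder of $F$.
The $r$ holes of a cluster cut its nodes, listed in preorder, into $r+1$ possibly empty {\em segments}.
Each segment is an interval in the preorder of $T$.
Each segment of a cluster $C$ above level $0$ is a concatenation of segments of its parts, in an order determined by the shape of $C$.

At $C$ we list the $O(B)$ segments of its parts in this order, and store their numbers of live nodes by Lemma~\ref{lem:sums}.
We also store the correspondence between the entries and the segments of the parts, and the entries at which the segments of $C$ begin.
After a step at $C$, we rebuild this information for $C$ and its new parts in $O(B)$ time.
If the step creates or deletes a live node, one entry changes by $1$ in each cluster above $C$.
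Otherwise no such entry changes.
So the extra cost per update is $O(B+h)$.

To find the node with a given preorder number, we descend from the top cluster.
We hold a segment of the current cluster and a rank among its live nodes.
One search and $O(1)$ prefix sums give the segment of a part, and the rank within it.
This takes $O(h)$ time in total.

For reporting, define the {\em placement} of a cluster $D$ in a cluster $C\supseteq D$.
For each segment of $D$, it gives the segment of $C$ that contains it and the number of live nodes that precede it there.
A placement has $O(1)$ words.
The placement of a part in its cluster takes $O(1)$ prefix sums to compute, and two placements along a path compose in $O(1)$ time.

Wherever Section~\ref{sec:enum} stores or composes a relation $R(C,D)$, we also store or compose the placement of $D$ in $C$.
This placement depends only on the contents of $C$, so it is recomputed whenever it can change.
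Each call $\op{gen}(C,\Gamma)$ also receives the placement of $C$ in $T$.
At line~2 we then know the placement of $\{v\}$ in $T$, which gives the preorder number of $v$. \qed

\section{Counting the Answers}
\label{app:count}

P\u{a}tra\c{s}cu and Demaine~\cite{pd2006} proved the following in the cell-probe model with cells of $\Theta(\lg m)$ bits.
Maintaining $m$ integers of $\Theta(\lg m)$ bits under assignments and prefix-sum queries takes $\Omega(\lg m)$ amortized time per operation.
A short reduction transfers this bound to our setting.

\begin{proposition}
There is a fixed query $\Phi(x)$ on strings for which supporting $\op{relabel}$ and reporting the number of answers takes $\Omega(\lg n)$ amortized time per operation, with cells of $\Theta(\lg n)$ bits.
\end{proposition}
\begin{proof}
Represent $a_1,\ldots,a_m\in\{0,\ldots,m-1\}$ by the concatenation of the blocks $0^{a_i}\,1\,0^{m-1-a_i}\,\#$.
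This string has length $n=m(m+1)$.
Let $\Phi(x)$ say that $x$ is labeled $0$, that the first label other than $0$ after $x$ is $1$, and that some later position is labeled $\$$.
Assigning a new value to $a_i$ takes two relabelings.
To compute $a_1+\cdots+a_i$, we relabel the $i$th $\#$ as $\$$, count the answers, and restore the label.
The bound follows since $\lg m=\Theta(\lg n)$. \qed
\end{proof}

\end{document}
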